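# Inapproximability of Contraction Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contraction hierarchy accelerates shortest path queries by removing the vertices of a graph one at a time and inserting shortcuts that preserve distances. Its quality depends on the order of removal. Finding the best order is known to be NP-hard, and APX-hard for the number of edges, but the approximability of the problem has remained open. We show that the minimum number of edges of a contraction hierarchy is NP-hard to approximate within a factor $n^{1-\varepsilon}$ for every $\varepsilon>0$, where $n$ is the number of vertices. We prove the same for the maximum and the average search space size. All three exponents are optimal, since every order is an $n$-approximation. Our main reduction transfers the gadget scheme of Spoerhase, Storandt, and Zink from bundles of polylines to the bundle of all shortest paths of a graph. We also give a bi-criteria result: if distances may be overestimated by a factor of 2, hierarchical labels within a factor $O(\log^2 n)$ of the best average search space size can be computed in polynomial time.

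**Keywords:** Contraction Hierarchies, Route Planning, Hardness of Approximation, Bi-criteria Approximation

## 1 Introduction

A route planning service answers many shortest path queries on the same network, so it pays to preprocess the network. The resulting data structure should be small, and a query should inspect only a small part of it.

A widely used structure of this kind is the *contraction hierarchy* of Geisberger et al. [13]. The vertices are removed in some order. Whenever a removal destroys a shortest path between two remaining vertices, a shortcut edge takes its place. A query searches from both of its endpoints and only follows edges towards vertices that were removed later. Every order gives correct answers, but the space consumption and the query time depend heavily on the order. In practice it is chosen heuristically. We ask whether an efficient algorithm can find an order that is provably close to the best one.

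**From Polyline Bundles to Bundles of Shortest Paths.** Spoerhase, Storandt, and Zink [18] study the simplification of polylines that share points, where a point must be kept in all polylines or dropped from all of them. Building on Halldórsson [14], they turn this consistency requirement into a polynomial gap with three gadgets. A *vertex gadget* is kept or dropped as a whole. An *edge gadget* is very expensive if both of its vertex gadgets are kept, which enforces independence. A *neighborhood gadget* is very expensive unless one of its vertex gadgets is kept, which enforces domination.

Contraction is subject to the same requirement, because a vertex disappears from all shortest paths at once. We use the same three gadgets, reading "kept" as "contracted late". Two new obstacles arise. First, we cannot choose the bundle, as it consists of *all* shortest paths. Second, any single vertex can be contracted last for at most $n$ additional edges, so a penalty that depends on few vertices is easy to evade. We address the first obstacle with a construction of high girth and the second with expanders.

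**Related Work.** Bauer et al. [5] showed that optimal preprocessing for contraction hierarchies is NP-hard. Minimizing the number of edges is APX-hard; see Milosavljević [17]. To our knowledge, no superconstant inapproximability bound was known for the size or the search space size.

Upper bounds are available for special graphs. For instance, graphs of highway dimension $h$ and diameter $D$ have hierarchies with $O(nh\log D)$ edges [1], and nested dissection gives good hierarchies for graphs with small separators [6]. In the *customizable* variant, the hierarchy has to work for all edge lengths simultaneously. There, Blum and Storandt [7] approximate the average search space size within $O(\log^2 n)$. Our results rule out such a guarantee for given edge lengths, unless P = NP.

The search spaces of a contraction hierarchy form a *hub labeling* [2]. Cohen et al. [10] approximate the smallest hub labeling within $O(\log n)$. For hierarchical labelings, Babenko et al. [4] give an $O(\sqrt n\log n)$-approximation and show that these can be larger than general labelings by a factor $\Omega(\sqrt n)$. Blum and Storandt [8] separate hierarchical labelings from search spaces by a factor $\Omega(\sqrt n)$ on graphs with unique shortest paths.

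**Contribution.** We determine the approximability of contraction hierarchies on general graphs up to factors $n^{\varepsilon}$. The number of edges is NP-hard to approximate within $n^{1-\varepsilon}$ (Theorem 12), even on sparse undirected graphs with unique shortest paths. The proof starts directly from 3-SAT and does not use the PCP theorem.

The same bound holds for the maximum and the average search space size (Theorem 15). As a by-product, the separation from [8] improves to $n^{1-\varepsilon}$.

Finally, we adapt the algorithmic idea of [18], which is to solve a covering problem first and to restore consistency afterwards at twice the error. This yields a bi-criteria $(O(\log^2 n),2)$-approximation for hierarchical labelings (Theorem 18).

## 2 Formal Problem Definition

The input is a connected undirected graph $G=(V,E)$ with $n$ vertices and positive integer edge lengths. We write $d(u,v)$ for the distance between $u$ and $v$. All orders are linear, and lower vertices are contracted first. A sequence of elements of an ordered set is a *valley* if each inner entry is strictly lower than both the first and the last entry.

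**Definition 1 (Contraction Hierarchy).** The contraction hierarchy of $G$ for an order on $V$ arises from $G$ by adding a *shortcut* $uv$ for every non-adjacent pair $u,v$ such that some shortest $u$–$v$ path is a valley. Its *size* is its number of edges.

**Definition 2 (Search Space).** The search space of a vertex $v$ is the set of vertices, including $v$, that can be reached from $v$ along an increasing path of the hierarchy.

The problems MIN-SIZE, MIN-MAX-SEARCH, and MIN-AVG-SEARCH ask for an order that minimizes the size, the maximum search space size, and the average search space size, respectively. The size lies between $n-1$ and $\binom n2$, and a search space has between $1$ and $n$ vertices. Hence every order is an $n$-approximation for all three problems.

Under another common convention, a shortcut is added only if *all* shortest $u$–$v$ paths are valleys. We call this the *strict* convention. Our proofs work for both.

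## 3 Hardness of Minimizing the Size

We reduce from 3-SAT restricted to formulas in which each clause has three distinct variables and each variable occurs at most four times. This problem is NP-complete [19].

Let $\Phi$ be such a formula with $N$ clauses. Its *conflict graph* has a vertex for each occurrence of a literal and an edge between any two complementary occurrences. The maximum degree is at most 3, and the clauses partition the vertices into *triples*. The formula is satisfiable if and only if some independent set contains exactly one vertex of each triple. So we have to enforce independence, together with domination of every clause.

Fix an integer $K\ge2$ and let $L=3K+1$. Hidden constants may depend on $K$, and we assume that $N$ is sufficiently large. We first describe the gadgets as abstract sequences, then turn the sequences into paths of a graph of high girth, and finally amplify the penalty.

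### The Gadgets

The gadgets consist of *nodes* and *patterns*. A pattern is a sequence of $L+1$ nodes.

**Vertex Gadget.** For each vertex $v$ of the conflict graph, we create nodes $v_1,\dots,v_K$. Placing them high in the order will mean selecting $v$.

**Edge Gadget.** For each edge $e=uv$, with its endpoints named in a fixed way, we create nodes $e_1,\dots,e_{3K}$ and the patterns
$$(u_i,\ e_1,e_2,\dots,e_{3K},\ v_j)\qquad\text{for all }1\le i,j\le K.$$

**Neighborhood Gadget.** For each triple $\{u,v,w\}$, each edge $e$ incident to a vertex of the triple, and each $1\le s\le3K$, we create the pattern
$$(e_s,\ u_1,v_1,w_1,\ u_2,v_2,w_2,\ \dots,\ u_K,v_K,w_K,\ e_s).$$

There are $O(N)$ nodes and patterns, and each node occurs in $O(1)$ patterns. A node is repeated within a pattern only as its first and last entry.

An order is *good* for a family of sequences if no contiguous subsequence with at least seven entries is a valley. The family is *unavoidable* if, under every order, at least one entire sequence is a valley.

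**Claim 3.** If $\Phi$ is satisfiable, the patterns have a good order.

*Proof.* Select an independent set with exactly one vertex in each triple. We arrange the nodes in three layers.

- The bottom layer contains the nodes of the unselected vertices.
- The middle layer contains the nodes of the edge gadgets. For $e=uv$, we take $e_1>\dots>e_{3K}$ if $u$ is selected, and $e_1<\dots<e_{3K}$ otherwise.
- The top layer contains the nodes of the selected vertices, with $v_1<\dots<v_K$ for each such vertex $v$.

Consider a pattern of the edge gadget of $e=uv$. If $u$ is selected, then $v$ is not, and the pattern is decreasing. Otherwise, the pattern is increasing up to $e_{3K}$. In both cases, no contiguous subsequence with three or more entries is a valley.

In a pattern of a neighborhood gadget, number the positions from $0$. Let position $0$ be block $0$, and let positions $3b-2,3b-1,3b$ be block $b$ for $1\le b\le K$. Consider a contiguous subsequence with at least seven entries that starts at position $i$, in block $b$. Since $3b+3\le i+5$, block $b+1$ exists and consists of inner entries. It contains a node of the selected vertex, which is higher than every node of block $b$. So the subsequence is not a valley. ∎

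**Claim 4.** If $\Phi$ is unsatisfiable, the patterns are unavoidable.

*Proof.* Suppose that no pattern is a valley under some order. In each triple, select the vertex that owns the highest of the triple's $3K$ nodes. As $\Phi$ is unsatisfiable, two selected vertices are joined by an edge $e=uv$. Let $u_i$ and $v_j$ be the highest nodes of their triples.

The patterns of the two neighborhood gadgets are not valleys, so $e_s<u_i$ and $e_s<v_j$ for every $s$. Then $(u_i,e_1,\dots,e_{3K},v_j)$ is a valley, a contradiction. ∎

We will twice replace each element by a class of copies. The next claim shows that valleys survive this replacement. The *median* of a class of $s$ ordered elements is its $\lceil s/2\rceil$-th lowest element.

**Claim 5.** Let disjoint finite classes $C_x$, $x\in X$, be given with an order on their union. Order $X$ by the medians of the classes. If $(x_0,\dots,x_L)$ is a valley, then there are sets $A_i\subseteq C_{x_i}$ with $|A_i|\ge|C_{x_i}|/2$ such that every sequence in $A_0\times\dots\times A_L$ is a valley.

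*Proof.* For $i\in\{0,L\}$, take the elements of $C_{x_i}$ that are at least its median. For all other $i$, take those that are at most its median. ∎

### From Patterns to Tracks

The patterns overlap too much to be shortest paths of one graph. We separate them with a template of constant size. The template comes from the probabilistic method of Erdős and Hajnal [11], and its use resembles the sparse incomparability argument of Feder and Vardi [12]. We prove the following lemma in Appendix A.

**Lemma 6.** For all $L$ and $c$, there is a simple graph $H$ on some vertex set $\{1,\dots,M\}$ with the following properties.

1. $H$ has no cycle with at most $2L$ edges.
2. The edges of $H$ are partitioned into *template paths* $(h_0,\dots,h_L)$, each of which has one of $c$ colors.
3. For every color and all vertex sets $A_0,\dots,A_L$ of size at least $M/2$, some template path of that color lies in $A_0\times\dots\times A_L$.

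Color the patterns greedily so that patterns sharing a node get different colors. A number $c$ of colors that depends only on $K$ suffices. Hence $H$ is a fixed graph, independent of $\Phi$.

A *site* is a pair $(x,h)$ of a node $x$ and a vertex $h$ of $H$. For each pattern $(x_0,\dots,x_L)$ and each template path $(h_0,\dots,h_L)$ of the same color, we create the *track*
$$\big((x_0,h_0),\dots,(x_L,h_L)\big).$$
Let $F$ be the multigraph on the sites to which each track contributes its $L$ edges. It has $O(N)$ vertices and bounded degree.

**Lemma 7.** The graph $F$ is simple and has no cycle with at most $2L$ edges. In particular, the tracks are edge-disjoint paths. If $\Phi$ is satisfiable, the tracks have a good order. Otherwise, they are unavoidable.

*Proof.* Project $F$ to $H$ by $(x,h)\mapsto h$. An edge of $H$ at $h$ determines its template path, and thus a color and the position of $h$ on that path. At most one pattern of this color contains $x$. So distinct edges at a site $(x,h)$ project to distinct edges at $h$.

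It follows that $F$ is simple and that a cycle of $F$ projects to a closed walk that never immediately reverses an edge. Such a walk contains a cycle of $H$, so it has more than $2L$ edges.

If $\Phi$ is satisfiable, order the sites by their nodes according to Claim 3, breaking ties arbitrarily. In any contiguous subsequence of a pattern, the inner nodes differ from the two end nodes. A valley on a track therefore gives a valley on its pattern, and the order is good.

If $\Phi$ is unsatisfiable, consider any order of the sites. Apply Claims 4 and 5 to the classes $C_x=\{x\}\times\{1,\dots,M\}$. We obtain a pattern and sets $A_0,\dots,A_L$ whose product consists of valleys. By property 3 of Lemma 6, this product contains a track. ∎

### Amplifying the Penalty

So far, a valley costs one shortcut regardless of its length. We now make its cost exponential in its length.

Let $q>L^2$ be a prime with $q\equiv1\pmod L$. Let $T_1,\dots,T_L$ be the cosets of the subgroup of $L$-th powers in $\mathbb F_q^*$, and define
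$$\Gamma=\mathbb F_q^L,\qquad\gamma(t)=(t,t^2,\dots,t^L).$$
A *route* is a sequence $(a_0,\dots,a_L)$ in $\Gamma$ with $a_i-a_{i-1}\in\gamma(T_i)$ for $1\le i\le L$. There are $q^L\big((q-1)/L\big)^L=\Theta(q^{2L})$ routes.

The next lemma combines standard facts on power sums and character sums with the expander walk argument that goes back to [3]. It holds for every $L\ge2$ and is proved in Appendix A.

**Lemma 8.**

1. A route is determined by its first and its last entry.
2. If $A_0,\dots,A_L\subseteq\Gamma$ each have at least $\alpha q^L$ elements, then the fraction of routes in $A_0\times\dots\times A_L$ is at least $\alpha^{L+1}-2L^3/\sqrt q$.

We choose $q$ with $N\le q\le2N$. For large $N$, such a prime exists by the prime number theorem for arithmetic progressions.

A *turn* is a walk $(y,y',y'')$ in $F$ that is not a subpath of any track, in either direction. This includes every walk with $y''=y$. The graph $G$ has four parts.

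- For each site $y$, there is a *cloud* of vertices $(y,a)$ with $a\in\Gamma$.
- For each track $(y_0,\dots,y_L)$ and all $1\le i\le L$, $a\in\Gamma$, and $t\in T_i$, a *track edge* of length $L+2$ joins $(y_{i-1},a)$ to $(y_i,a+\gamma(t))$.
- For each turn $(y,y',y'')$, a *guard* vertex is joined to all vertices in the clouds of $y$ and $y''$ by edges of length $L+1$.
- A *root* is joined to one vertex of each connected component built so far, by an edge of length $L+1$.

There are $O(N)$ guards, and each cloud vertex is incident to $O(q)$ track edges. Thus $G$ has $O(q^{L+1})$ vertices and $O(q^{L+2})$ edges, and it can be constructed in polynomial time.

**Lemma 9.** For each track $(y_0,\dots,y_L)$ and each route $(a_0,\dots,a_L)$, the path $\big((y_0,a_0),\dots,(y_L,a_L)\big)$ is the unique shortest path between its endpoints.

*Proof.* Let $P$ be a path with the same endpoints and length at most $L(L+2)$. Since $L(L+2)<(L+1)^2$, it has at most $L$ edges. It avoids the root, because the root has only one neighbor in each component.

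Replace each cloud vertex of $P$ by its site and each guard by the middle site of its turn. This gives a walk in $F$ from $y_0$ to $y_L$ with at most $L$ edges. By Lemma 7, the track is the only $y_0$–$y_L$ path with at most $L$ edges, so the walk equals the track.

A guard on $P$ would produce a turn on this walk, which is impossible. Hence $P$ consists of track edges of the given track, and its second coordinates form a route. By Lemma 8(1), this is the given route. ∎

**Lemma 10.** If $\Phi$ is satisfiable, $G$ has a contraction hierarchy of size $O(q^{L+6})$.

*Proof.* Order the cloud vertices according to a good order of their sites, breaking ties arbitrarily. Put the guards and the root above them. The edges of $G$ and the shortcuts incident to a guard or the root number $O(q^{L+2})$ in total.

Any other shortcut comes from a shortest path $P$ between two cloud vertices that is a valley. This path contains only cloud vertices. No three consecutive vertices of $P$ project to a turn, since the guard would connect the outer two with length $2(L+1)<2(L+2)$. As the tracks are edge-disjoint, $P$ projects to a subpath of a single track.

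This subpath is a valley in the good order, so $P$ has at most five edges. There are $O(q^{L+1}\cdot q^5)$ paths consisting of at most five track edges. ∎

**Lemma 11.** If $\Phi$ is unsatisfiable, every contraction hierarchy of $G$ has $\Omega(q^{2L})$ shortcuts.

*Proof.* Given an order of the vertices, order the sites by the medians of their clouds. By Lemma 7, some track $(y_0,\dots,y_L)$ is a valley. Claim 5 gives sets $A_i\subseteq\Gamma$ of size at least $q^L/2$ such that $\big((y_0,a_0),\dots,(y_L,a_L)\big)$ is a valley whenever $a_i\in A_i$ for all $i$.

By Lemma 8(2), a fraction of at least $2^{-L-1}-2L^3/\sqrt q\ge2^{-L-2}$ of all routes lies in $A_0\times\dots\times A_L$. By Lemma 9, each of these routes gives a unique shortest path that is a valley. Its endpoints have distance $L(L+2)$, so they are not adjacent and receive a shortcut. These shortcuts are distinct by Lemma 8(1). ∎

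**Theorem 12.** For every $\varepsilon>0$, MIN-SIZE is NP-hard to approximate within a factor $n^{1-\varepsilon}$. The same holds for minimizing the number of shortcuts.

*Proof.* We may assume $\varepsilon<1$. Choose $K$ such that $\varepsilon(L+2)>8$. For both objectives, the bounds of Lemmas 10 and 11 differ by a factor $\Omega(q^{L-6})$. Using only that $n=O(q^{L+2})$, we get
$$n^{1-\varepsilon}=O\big(q^{(L+2)(1-\varepsilon)}\big)=o\big(q^{L-6}\big).$$
The hierarchy of a given order can be computed in polynomial time. An $n^{1-\varepsilon}$-approximation would therefore decide whether $\Phi$ is satisfiable. ∎

**Corollary 13.** Theorem 12 holds for graphs with at most $2n$ edges and unique shortest paths. Under the strict convention, it also holds for graphs with at most $2n$ edges and unit lengths.

*Proof.* Attach $|E|$ leaves to the root. The new graph has $n=O(q^{L+2})$ vertices and at most $2n$ edges. In Lemma 10, we place the leaves lowest, where they cause no shortcuts. Lemma 11 is unaffected.

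To make shortest paths unique, number the edges $1,\dots,m$, multiply all lengths by $2^{m+1}$, and add $2^i$ to the length of edge $i$. Distinct paths now have distinct lengths, and every shortest path was a shortest path before. So the upper bound of Lemma 10 remains valid, and the paths of Lemma 9 remain shortest.

For unit lengths, a competing path in Lemma 9 still has at most $L$ edges, and the rest of that proof is unchanged. In Lemma 10, a shortest path with a turn can be rerouted through a guard at equal length. The rerouted path is not a valley, so the strict convention adds no shortcut for this pair. ∎

## 4 Hardness of Minimizing the Search Space

Search spaces are large when there are many long increasing paths. We amplify such paths with the same routes. The starting point is the following theorem of Krokhin, Opršal, Wrochna, and Živný [15]. For each fixed $k\ge4$ and
$$L=\binom{k}{\lfloor k/2\rfloor}-1,$$
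it is NP-hard to distinguish $k$-colorable graphs from graphs that are not $L$-colorable.

Let $D$ be an instance with $N$ vertices. Hidden constants may depend on $k$, and $N$ is sufficiently large. Choose a prime $q\equiv1\pmod L$ with $N^{5(L+1)}\le q\le2N^{5(L+1)}$, and define $\Gamma$, $\gamma$, and routes as before.

The graph $G$ has a cloud $\{x\}\times\Gamma$ for each vertex $x$ of $D$. An edge of length 3 joins $(x,a)$ and $(y,b)$ whenever $xy$ is an edge of $D$ and $b-a=\pm\gamma(t)$ for some $t\in\mathbb F_q^*$. One guard is joined to all other vertices by edges of length 2. A similar universal vertex appears in the examples of [8].

We have $n=Nq^L+1\le q^{L+1}$. All shortest paths are unique: adjacent vertices use their edge, and all other pairs use the guard.

**Lemma 14.** If $D$ is $k$-colorable, some order has maximum search space size $O(q^k)$. If $D$ is not $L$-colorable, every order has average search space size $\Omega(q^{L-1})$.

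*Proof.* In the first case, order the clouds by color and put the guard on top. Every shortest path with two edges has the guard as its inner vertex, so there are no shortcuts. Along an increasing path of cloud vertices, the colors increase strictly, so the path has at most $k-1$ edges. Each cloud vertex has at most $2Nq$ neighbors in clouds. Every search space thus has size $O((Nq)^{k-1})$. This is $O(q^k)$ because $N^{k-1}\le q$.

In the second case, fix any order and let $m=q^L$. Cut the sorted list of cloud vertices into consecutive blocks of size $\lfloor m/(2N)\rfloor$, where the last block may be smaller. There are at most $4N^2$ blocks.

Call a block *heavy* for $x$ if it contains at least $m/(8N^2)$ vertices of the cloud of $x$. The other blocks contain at most $m/2$ vertices of this cloud in total. Hence at least $N$ blocks are heavy for $x$. We can therefore greedily assign pairwise distinct heavy blocks to the $N$ vertices of $D$.

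Direct each edge of $D$ towards the endpoint with the higher block. This acyclic orientation has a directed path $(x_0,\dots,x_L)$ by the Gallai–Roy argument. Indeed, otherwise we could color each vertex by the number of edges of a longest directed path ending there, and obtain a proper coloring with at most $L$ colors.

Let $A_i$ be the set of all $a$ such that $(x_i,a)$ lies in the block assigned to $x_i$. By Lemma 8(2) and $\sqrt q\ge N^{2.5(L+1)}$, the fraction of routes in $A_0\times\dots\times A_L$ is at least
$$(8N^2)^{-(L+1)}-\frac{2L^3}{\sqrt q}=\Omega\big(N^{-2L-2}\big).$$
Each of these routes gives an increasing path in $G$, and by Lemma 8(1) these paths have distinct pairs of endpoints. So the search space sizes sum to $\Omega(q^{2L}N^{-2L-2})$. Their average is $\Omega(q^LN^{-2L-3})$, which is $\Omega(q^{L-1})$. ∎

**Theorem 15.** For every $\varepsilon>0$, MIN-MAX-SEARCH and MIN-AVG-SEARCH are NP-hard to approximate within a factor $n^{1-\varepsilon}$, even on graphs with edge lengths in $\{2,3\}$ and unique shortest paths.

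*Proof.* Assume $\varepsilon<1$. Since $L$ grows exponentially in $k$, we can choose $k$ with $\varepsilon(L+1)>k+2$. The average is at most the maximum, so Lemma 14 gives a gap of $\Omega(q^{L-1-k})$ for both objectives. On the other hand, $n^{1-\varepsilon}\le q^{(L+1)(1-\varepsilon)}=o(q^{L-1-k})$. ∎

## 5 Bi-criteria Approximation for Hierarchical Labelings

Instead of exploring search spaces at query time, one can store a set of higher vertices at each vertex. Formally, a *labeling with stretch $\sigma$* assigns a set $\Lambda(v)\subseteq V$ with $v\in\Lambda(v)$ to each vertex $v$. For all $u,v$, there must be some $w\in\Lambda(u)\cap\Lambda(v)$ with
$$d(u,w)+d(w,v)\le\sigma\, d(u,v).$$
Its size is $|\Lambda|=\sum_v|\Lambda(v)|$. A *hub labeling* is a labeling with stretch 1. A labeling is *hierarchical* if, for some order, no label $\Lambda(v)$ contains a vertex lower than $v$.

The search spaces of a contraction hierarchy form a hierarchical hub labeling [2]. Our construction shows that such labelings can be much smaller than any search spaces.

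**Corollary 16.** For every $\varepsilon>0$, there are arbitrarily large graphs with unique shortest paths in which the minimum average search space size exceeds the average label size of a hierarchical hub labeling by a factor $n^{1-\varepsilon}$.

*Proof.* In Section 4, let $D$ be a complete graph on $N>L$ vertices. Take any order with the guard on top, and let each label consist of the vertex and its higher neighbors. This is a hub labeling with labels of size $O(Nq)=O(q^k)$. Now use the second part of Lemma 14 and the calculation in Theorem 15. ∎

Following the approach of [18], we first ignore the requirement that all labels agree with one order. What remains is a covering problem, for which Cohen et al. [10] give a polynomial-time $O(\log n)$-approximation. Restoring consistency without error can cost a factor $\Omega(\sqrt n)$ [4]. With stretch 2, a logarithmic factor suffices. The proof uses random prefix maxima, as in Cohen's least-element lists [9].

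**Lemma 17.** From a hub labeling $\Lambda$, we can compute in polynomial time a hierarchical labeling $\Lambda'$ with stretch 2 and size at most $n+2(1+\ln n)|\Lambda|$.

*Proof.* For each vertex $h$, list all vertices as $w^h_1,\dots,w^h_n$ by non-decreasing distance from $h$, with ties broken in a fixed way. Take a uniformly random order and initialize $\Lambda'(v)=\{v\}$. For every $v$, every $h\in\Lambda(v)$, and every $i$, let $S=\{w^h_1,\dots,w^h_i\}\cup\{v\}$ and apply two rules.

- If $w^h_i$ is the highest vertex of $S$, add $w^h_i$ to $\Lambda'(v)$.
- If $v$ is the highest vertex of $S$, add $v$ to $\Lambda'(w^h_i)$.

The result is hierarchical. Each rule applies with probability $1/|S|\le1/i$, so the expected number of applications is at most $2(1+\ln n)|\Lambda|$.

For the stretch, let $h\in\Lambda(u)\cap\Lambda(v)$ lie on a shortest $u$–$v$ path. By symmetry, assume $d(h,u)\le d(u,v)/2$, and let $u=w^h_i$. Let $w$ be the highest vertex of $\{w^h_1,\dots,w^h_i\}\cup\{v\}$.

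If $w=v$, the second rule puts $v$ into $\Lambda'(u)$, and the pair is served exactly. Otherwise, $w=w^h_j$ for some $j\le i$. The first rule, applied to $(u,h,j)$ and to $(v,h,j)$, puts $w$ into both labels. Moreover,
$$d(u,w)+d(w,v)\le d(u,v)+2d(h,w)\le d(u,v)+2d(h,u)\le2d(u,v).$$

To derandomize, fix the order from the top down by the method of conditional expectations. The conditional probability that a given vertex is the highest of a given set $S$ is always $0$, $1$, or $1/|S|$, and it is easy to compute. ∎

**Theorem 18.** In polynomial time, we can compute a hierarchical labeling with stretch 2 whose size is $O(\log^2 n)$ times the minimum size of a hub labeling. In particular, its average label size is $O(\log^2 n)$ times the optimum of MIN-AVG-SEARCH.

*Proof.* Apply Lemma 17 to the labeling computed by the algorithm of [10], and note that every labeling has size at least $n$. The second statement holds because search spaces form a hub labeling. ∎

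## 6 Conclusion and Outlook

Unless P = NP, no efficient algorithm for contraction hierarchies on general graphs improves on the guarantee of an arbitrary order by a factor $n^\varepsilon$. This applies to the size as well as to the maximum and the average search space size. Better guarantees must therefore use the structure of the network or relax the problem.

Several questions remain open.

- Our graphs contain expanders and vertices of high degree, so they do not resemble road networks. How well can the three objectives be approximated on planar graphs or on graphs of bounded degree?
- The labels of Theorem 18 need not be the search spaces of a hierarchy, since membership in labels need not be transitive. Does constant stretch allow a polylogarithmic approximation for the hierarchy itself?

## References

[1] I. Abraham, D. Delling, A. Fiat, A. V. Goldberg, R. F. Werneck. Highway dimension and provably efficient shortest path algorithms. *J. ACM* 63(5), 2016.

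[2] I. Abraham, D. Delling, A. V. Goldberg, R. F. Werneck. A hub-based labeling algorithm for shortest paths in road networks. *SEA*, 2011.

[3] M. Ajtai, J. Komlós, E. Szemerédi. Deterministic simulation in LOGSPACE. *STOC*, 1987.

[4] M. Babenko, A. V. Goldberg, H. Kaplan, R. Savchenko, M. Weller. On the complexity of hub labeling. *MFCS*, 2015. arXiv:1501.02492.

[5] R. Bauer, T. Columbus, B. Katz, M. Krug, D. Wagner. Preprocessing speed-up techniques is hard. *CIAC*, 2010.

[6] R. Bauer, T. Columbus, I. Rutter, D. Wagner. Search-space size in contraction hierarchies. *Theoret. Comput. Sci.* 645, 2016.

[7] J. Blum, S. Storandt. Lower bounds and approximation algorithms for search space sizes in contraction hierarchies. *ESA*, 2020.

[8] J. Blum, S. Storandt. Customizable hub labeling: properties and algorithms. arXiv:2208.08709, 2022.

[9] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.* 55(3), 1997.

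[10] E. Cohen, E. Halperin, H. Kaplan, U. Zwick. Reachability and distance queries via 2-hop labels. *SIAM J. Comput.* 32(5), 2003.

[11] P. Erdős, A. Hajnal. On chromatic number of graphs and set-systems. *Acta Math. Acad. Sci. Hungar.* 17, 1966.

[12] T. Feder, M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28(1), 1998.

[13] R. Geisberger, P. Sanders, D. Schultes, D. Delling. Contraction hierarchies: faster and simpler hierarchical routing in road networks. *WEA*, 2008.

[14] M. M. Halldórsson. Approximating the minimum maximal independence number. *Inform. Process. Lett.* 46(4), 1993.

[15] A. Krokhin, J. Opršal, M. Wrochna, S. Živný. Topology and adjunction in promise constraint satisfaction. *SIAM J. Comput.* 52(1), 2023.

[16] R. Lidl, H. Niederreiter. *Finite Fields*. 2nd edition, Cambridge University Press, 1997.

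[17] N. Milosavljević. On optimal preprocessing for contraction hierarchies. *IWCTS*, 2012.

[18] J. Spoerhase, S. Storandt, J. Zink. Simplification of polyline bundles. arXiv:1907.05296, 2019.

[19] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8(1), 1984.

## Appendix A: Deferred Proofs of Section 3

**Proof of Lemma 6.** We let $M$ tend to infinity while $L$ and $c$ stay fixed. For each color, draw $2^{L+4}(L+1)M$ tuples from $\{1,\dots,M\}^{L+1}$, independently and uniformly.

Fix a color and sets $A_0,\dots,A_L$ of size at least $M/2$. The expected number of tuples of this color in their product is some $\mu\ge8(L+1)M$. By the Chernoff bound, the number is below $\mu/2$ with probability at most $e^{-\mu/8}\le e^{-(L+1)M}$. There are at most $c\,2^{(L+1)M}$ choices of a color and sets. So with probability $1-o(1)$, every such product contains at least $M$ tuples of every color.

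A *slot* is a pair of consecutive positions in one tuple. Form a multigraph on $\{1,\dots,M\}$ with one edge per slot, joining its two entries. Loops and pairs of parallel edges count as cycles.

Consider a set of $j\le2L$ slots that belong to exactly $r$ tuples. There are $O(M^r)$ such sets. The slots involve at least $j+r$ positions. If they form a cycle, the independent entries at these positions take only $j$ distinct values, which has probability $O(M^{-r})$. The expected number of cycles with at most $2L$ edges is therefore $O(1)$. By Markov's inequality, there are fewer than $M$ of them with probability $1-o(1)$.

Fix an outcome with both properties. For each short cycle, delete one tuple that contributes to it. Every product still contains a tuple of every color, and the remaining graph is simple and has no cycle with at most $2L$ edges. No remaining tuple repeats an entry, as this would create a short cycle. The remaining tuples are the required template paths. ∎

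**Proof of Lemma 8.** For part 1, write $a_i-a_{i-1}=\gamma(t_i)$ with $t_i\in T_i$. The coordinates of $a_L-a_0$ are the power sums $\sum_i t_i^j$ for $j=1,\dots,L$. Since $q$ is a prime larger than $L$, Newton's identities determine the polynomial $\prod_i(X-t_i)$, and hence the multiset $\{t_1,\dots,t_L\}$. The sets $T_i$ are disjoint, so each $t_i$ is determined.

For part 2, we use Weil's bound [16, Theorem 5.38]. It states that for a nontrivial additive character $\psi$ of the prime field $\mathbb F_q$ and a polynomial $f$ with $1\le\deg f<q$,
$$\Big|\sum_{s\in\mathbb F_q}\psi(f(s))\Big|\le(\deg f-1)\sqrt q .$$

Equip the complex functions on $\Gamma$ with the inner product given by the uniform probability measure. Define operators $B_i$ by
$$(B_i\varphi)(a)=\frac1{|T_i|}\sum_{t\in T_i}\varphi(a+\gamma(t)).$$
The characters $a\mapsto\psi(\xi\cdot a)$, $\xi\in\Gamma$, form an orthonormal eigenbasis of $B_i$. For any $g\in T_i$, the map $s\mapsto gs^L$ sends the uniform distribution on $\mathbb F_q^*$ to the uniform distribution on $T_i$. So the eigenvalue belonging to $\xi$ is
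$$\frac1{q-1}\sum_{s\ne0}\psi\big(\xi\cdot\gamma(gs^L)\big).$$
For $\xi\ne0$, the argument of $\psi$ is a polynomial in $s$ of degree between $1$ and $L^2<q$. The absolute value of the eigenvalue is then at most
$$\frac{(L^2-1)\sqrt q+1}{q-1}\le\frac{2L^2}{\sqrt q}.$$
Thus $\|B_i-J\|\le2L^2/\sqrt q$, where $J$ is the orthogonal projection onto the constant functions.

Let $P_i$ denote multiplication by the indicator function of $A_i$. The fraction of routes in $A_0\times\dots\times A_L$ equals
$$\langle\mathbf 1,\ P_0B_1P_1B_2\cdots B_LP_L\mathbf 1\rangle .$$
All operators involved have norm at most 1. Replacing $B_1,\dots,B_L$ by $J$, one at a time, therefore changes this value by at most $2L^3/\sqrt q$ in total. After the replacement, the value is $\prod_{i=0}^L(|A_i|/q^L)\ge\alpha^{L+1}$. ∎
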